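\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\DeclareMathOperator{\ord}{ord}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\rr}{{\mathfrak r}}
\newcommand{\PP}{{\mathfrak P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}
\title[Undecidability in function fields from two equations]{Undecidability in
function fields of positive characteristic from two equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Eisentr\"ager and Shlapentokh that a
function field of positive characteristic has an undecidable first-order theory
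in the ring language without parameters. The proof rests on two Artin--Schreier
equations which define Frobenius orbits. One argument covers all constant fields
and all positive characteristics, including $2$.
\end{abstract}
\maketitle

\section{Introduction}

Hilbert's Tenth Problem asked for a procedure that decides whether a polynomial
equation can be solved in integers. By the work of Davis, Putnam, J.~Robinson and
Matiyasevich there is none (\cite{DPR61,Mat70}). Pheidas (\cite{Ph91}) and Videla
(\cite{Vid94}) proved the analogous statement for rational function fields over
finite fields. A central step in their proofs, and in much later work in
characteristic $p$, is to define the relation ``$y=x^{p^n}$ for some $n$''. This
relation is still an input to the recent work of Fehm (\cite{Feh26}) and of
Pasten and Vidaux (\cite{PV26}) on rational and global function fields.

Here we are concerned with the full first-order theory of an arbitrary
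\emph{function field}, that is, a finite extension of $F(x_1,\dots,x_r)$, where
$F$ is any field, $r\geq1$, and the $x_i$ are algebraically independent over $F$.
In positive characteristic, special cases were shown to be undecidable by Cherlin
(\cite{Che84}), Duret (\cite{Dur86}) and Pheidas (\cite{Ph04}). Eisentr\"ager and
Shlapentokh (\cite{ES09}) proved undecidability without parameters for all
function fields of characteristic $p>2$, and for function fields in one variable
over an algebraic extension of $\F_2$. Their proof divides into cases according
to the constant field, and one case uses a theorem of Moret-Bailly on ranks of
elliptic curves. In \cite{ES17} they settled the remaining fields of
characteristic $2$, using height estimates and the Riemann--Roch theorem.

The shortest earlier route that we know combines the model of arithmetic from
\cite{ES09} with the definition of Frobenius orbits due to Pasten for $p>2$
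(\cite[Theorem 1.6]{Pas17}) and to Daans for $p=2$ (\cite[Theorem 3.2]{Daa25}).
For a field of genus $g$ they take
\[
M=\Big\lceil \frac1d\Big(4g+12+8\sum_{j=1}^{\lceil (d-1)/2\rceil}p^j\Big)\Big\rceil
\]
irreducible polynomials $f_i$ of degree $d$ over $\F_p$. They require each
$f_i(x)f_i(y)$ to be a square if $p>2$, and each $1/f_i(x)+1/f_i(y)$ to have the
form $h^2+h$ if $p=2$. Unless $p$ is large compared with $g$, one needs $d>1$, and
an estimate to ensure that there are enough polynomials
(\cite[Lemma 4.1]{Daa25}). The equations then show only that $x$ and $y$ take
\emph{conjugate} values at many points, so a further lemma is needed to bound the
number of such points (\cite[Lemma 2.1]{Pas17}).

In this paper we replace these systems by the two equations \eqref{eq:one} and
\eqref{eq:two} below, which have the same form in every characteristic. They
force $x$ and $y$ to take \emph{equal} values at many points, so it is enough to
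compare the zeros and poles of $x-y$. The auxiliary polynomials, the two lemmas
just mentioned and the separate treatment of $p=2$ all disappear. From the theory
of function fields we use only the degrees of principal and canonical divisors.

The new ingredient is this pair of equations, with the local argument that goes
with it. Using Artin--Schreier equations and extracting roots from them goes back
to \cite{Ph91,Vid94}, and \eqref{eq:one} is close in shape to the equations of
Daans. Playing a count of unramified points against the larger of $\deg x$ and
$\deg y$ is Pasten's strategy, and is familiar from Nevanlinna's five-value
theorem. The model of arithmetic and the removal of the parameter are streamlined
from \cite[Sections 2 and 5]{ES09}. We prove all of these steps here.

Section~\ref{sec:model} states the results and builds a model of arithmetic from
the Frobenius relation, using one parameter. Section~\ref{sec:frob} shows that
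the two equations define this relation, and Section~\ref{sec:ring} removes the
parameter. Section~\ref{sec:open}, which is not needed for the main theorem,
takes up a question from \cite{ES09}.

\section{Using $q$-th powers to build a model of arithmetic}\label{sec:model}

\subsection{Statement of results}
Our goal is the following theorem. It contains \cite[Theorems 2.1 and 2.2]{ES09}
and their extension in \cite{ES17}.

\begin{theorem}\label{thm:main}
Every function field $K$ of characteristic $p>0$ has an undecidable first-order
theory in the language $\{0,1,+,\cdot\}$, without parameters.
\end{theorem}

\begin{notation}
Replacing $F$ by $F(x_2,\dots,x_r)$, we regard $K$ as a function field in one
variable over $F$. Let $\bar F$ be the algebraic closure of $F$ in an algebraic
closure of $K$, and call its elements \emph{constants}. The compositum
$L=\bar FK$ is a function field in one variable over $\bar F$. Let $g$ be its
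genus, and fix a power $q$ of $p$ with
\[
q\geq 4g+6.
\]
We do not assume that $K$ contains $\F_q$. For $n<0$, the equation $y=x^{q^n}$
means $x=y^{q^{-n}}$.
\end{notation}

\begin{definition}
For $x,y\in K$ we write $x\sim y$ if $x^q\neq x$, $y^q\neq y$, and there are
$u,v\in K$ with
\begin{align}
\frac{1}{x^q-x}-\frac{1}{y^q-y}&=u^q-u,\label{eq:one}\\
\frac{x}{x^q-x}-\frac{y}{y^q-y}&=v^q-v.\label{eq:two}
\end{align}
\end{definition}

Clearing denominators turns $x\sim y$ into a ring formula without parameters. The
next theorem is proved in Section~\ref{sec:frob}.

\begin{theorem}\label{thm:frob}
Suppose that $x,y\in K$ are not both constant. Then $x\sim y$ if and only if
$y=x^{q^n}$ for some $n\in\Z$.
\end{theorem}

\subsection{Idea of proof}
We represent an integer $n\geq0$ by $t^{q^n}$, for a suitable $t\in K$, and
express addition and divisibility in terms of $\sim$. This is enough, by an
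observation of J.~Robinson (\cite{Rob49}).

\begin{lemma}\label{le:robinson}
Multiplication is definable in $\langle\Z_{\geq0},+,\mid\,\rangle$.
\end{lemma}

\begin{proof}
Divisibility defines $1$ and least common multiples. So the function
$h(n)=\operatorname{lcm}(n,n+1)=n^2+n$ is definable, and $k=mn$ if and only if
$h(m+n)=h(m)+h(n)+k+k$.
\end{proof}

\subsection{Defining addition and divisibility}
Fix a prime $\pp$ of $K/F$ and an element $t\in K$ with $\ord_\pp t=1$. Then $t$
is neither a constant nor a $p$-th power in $K$. Fix also a prime $\rr$ of $K/F$
which is a zero of $t+1$, and note that $\ord_\rr t=0$.

\begin{lemma}\label{le:sync}
Let $m\geq 0$, and let $x,y\in K$ have order $0$ at $\rr$. Then
\[
y=x^{q^m}\iff (t+1)x\sim(t^{q^m}+1)y.
\]
\end{lemma}

\begin{proof}
The element $(t+1)x$ has a zero at $\rr$, so it is not constant. By
Theorem~\ref{thm:frob}, the right side says that
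$(t+1)^{q^m}y=((t+1)x)^{q^n}$ for some $n\in\Z$. Comparing orders at $\rr$ shows
that only $n=m$ is possible, and for $n=m$ the equation reads $y=x^{q^m}$.
\end{proof}

\begin{proposition}\label{prop:model}
The map $n\mapsto t^{q^n}$ is a bijection from $\Z_{\geq0}$ onto
$D_t=\{a\in K: t\sim a\}$. It carries the graphs of addition and multiplication
to sets definable in $K$ with $t$ as the only parameter.
\end{proposition}

\begin{proof}
The first claim follows from Theorem~\ref{thm:frob}, since $\ord_\pp t=1$. Let
$a=t^{q^m}$, $b=t^{q^n}$ and $c=t^{q^k}$ be elements of $D_t$. By
Lemma~\ref{le:sync},
\[
k=m+n\iff (t+1)b\sim(a+1)c.
\]
By Lemma~\ref{le:robinson} it remains to define $m\mid n$. This always holds if
$n=0$, that is, if $b=t$. For $n>0$ we claim that
\[
m\mid n\iff\exists x,y\ \big(ty=bx\ \land\ x\sim y\ \land\ (t+1)x\sim(a+1)y\big).
\]
If $m\mid n$, take $x=t^{(q^n-1)/(q^m-1)}$ and $y=x^{q^m}$.

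Conversely, let $x,y$ satisfy the right side. They are nonzero, and
$y/x=t^{q^n-1}$ is not constant. So Theorem~\ref{thm:frob} gives $y=x^{q^j}$ with
$j\neq0$. From $(q^j-1)\ord_\rr x=\ord_\rr(y/x)=0$ we see that $x$ and $y$ have
order $0$ at $\rr$. Lemma~\ref{le:sync} now gives $y=x^{q^m}$, and therefore
\[
(q^m-1)\ord_\pp x=\ord_\pp(y/x)=q^n-1.
\]
Thus $q^m-1$ divides $q^n-1$, which means that $m\mid n$.
\end{proof}

\section{Defining $q$-th powers over an arbitrary constant field}\label{sec:frob}

In this section primes are primes of $L/\bar F$, and zeros and poles are counted
with multiplicity. We write $\deg z$ for the number of poles of $z\in L$. It is
positive exactly when $z$ is not constant. We use two standard facts
(\cite[Chapters 1 and 4]{Sti09}). A nonzero $z\in L$ has exactly $\deg z$ zeros.
If $z$ is not a $p$-th power in $L$, then the differential $dz$ is nonzero and
its divisor has degree $2g-2$.

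The following lemma is the usual Riemann--Hurwitz count; compare
\cite[Lemma 2.1]{Feh26} for genus zero.

\begin{lemma}\label{le:count}
If $z\in L$ is not a $p$-th power, then $z^q-z$ has more than $2\deg z$ simple
zeros.
\end{lemma}

\begin{proof}
Put $N=\deg z\geq1$. The differential $dz$ has poles only where $z$ does, and at
a pole of $z$ of order $m$ its pole has order at most $m+1\leq2m$. So $dz$ has at
most $2N$ poles, hence at most $2N+2g-2$ zeros. Since $d(z^q-z)=-dz$, a zero of
$z^q-z$ of order $m\geq2$ is a zero of $dz$ of order at least $m-1\geq m/2$. Thus
multiple zeros account for at most $4N+4g-4$ of the $qN$ zeros of $z^q-z$. The
number of simple zeros is therefore at least
\[
(q-4)N-4g+4\ \geq\ 2N+4g(N-1)+4\ >\ 2N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frob}]
Put $\wp(u)=u^q-u$. This is an $\F_q$-linear map on $L$. If $f(X)$ is
$1/(X^q-X)$ or $X/(X^q-X)$, and $w\in L\setminus\F_q$, then
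\begin{equation}\label{eq:step}
f(w^q)-f(w)=\wp(f(w)).
\end{equation}
Applying this repeatedly gives $w\sim w^{q^n}$ for all $w\in K\setminus\F_q$ and
$n\geq0$. As $\sim$ is symmetric, this proves the ``if'' part.

For the converse we work in $L$, and allow $x,y,u,v$ to lie in $L$. By
\eqref{eq:step}, equations \eqref{eq:one} and \eqref{eq:two} remain solvable when
either $x$ or $y$ is replaced by a $q$-th root in $L$. Taking such a root divides
the degree by $q$. So we may assume that each of $x,y$ is either constant or not
a $q$-th power, and it suffices to prove that then $x=y$. By symmetry we may also
assume that $\deg x\geq\deg y$. Then $x$ is not constant, so $x=z^e$, where
$z\in L$ is not a $p$-th power and $e$ is a power of $p$ with $1\leq e<q$.

Let $\PP$ be a simple zero of $z^q-z$. Then $x$ has no pole at $\PP$, and
$x^q-x=(z^q-z)^e$ has order $e$ there. We claim that
\begin{equation}\label{eq:agree}
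\ord_\PP(x-y)\geq e.
\end{equation}
We use twice that \emph{every pole of an element of $\wp(L)$ has order at least
$q$}.

If $\ord_\PP(y^q-y)<e$, the left side of \eqref{eq:one} has a pole of order
exactly $e$ at $\PP$, which is impossible. So $\ord_\PP(y^q-y)\geq e$. In
particular $y$ takes a value $c\in\F_q$ at $\PP$. As $c$ is a simple root of
$X^q-X$, we have
\[
\ord_\PP(y-c)=\ord_\PP(y^q-y)\geq e.
\]
Now subtract $c$ times \eqref{eq:one} from \eqref{eq:two}:
\[
\frac{x-c}{x^q-x}-\frac{y-c}{y^q-y}=\wp(v-cu).
\]
At $\PP$ the second fraction has order $0$, and the first has order at least
$-e>-q$. Hence their difference has no pole at $\PP$, and neither does the first
fraction. This says that $\ord_\PP(x-c)\geq e$, and \eqref{eq:agree} follows.

Suppose that $x\neq y$. By \eqref{eq:agree} and Lemma~\ref{le:count}, the
function $x-y$ has more than $2e\deg z=2\deg x$ zeros. But it has at most
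$\deg x+\deg y\leq2\deg x$ poles. This contradiction shows that $x=y$.
\end{proof}

\section{Ring language}\label{sec:ring}

To remove the parameter $t$ we use R.~Robinson's theory $Q$, as in \cite{ES09}.
It is a finite set of axioms in the language $\{0,S,+,\cdot\}$, true in
$\Z_{\geq0}$ with $S$ the successor function. Every consistent, deductively
closed theory in this language that contains $Q$ is undecidable
(\cite[Part II]{TMR53}).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the model of Proposition~\ref{prop:model}, zero is $t$ and the successor is
$a\mapsto a^q$. Replace $t$ by a variable $w$ in the formulas defining $D_t$,
$0$, $S$, $+$ and $\cdot$. Since $Q$ is finite, there is a ring formula
$\gamma(w)$ without parameters which says that the new formulas define a
structure $M_w$ on $D_w=\{a\in K:w\sim a\}$, and that $M_w$ satisfies $Q$. By
Proposition~\ref{prop:model}, $\gamma(t)$ holds.

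From a sentence $\psi$ of arithmetic we can compute a ring formula $\psi^*(w)$,
also without parameters, which says that $M_w$ satisfies $\psi$. The set
\[
T=\{\psi: K\models\forall w\,(\gamma(w)\to\psi^*(w))\}
\]
is the theory of a nonempty class of models of $Q$. So it is consistent,
deductively closed and contains $Q$, and hence it is undecidable. A decision
procedure for the theory of $K$ would decide $T$, so there is none.
\end{proof}

\section{Open questions}\label{sec:open}

Question 6.2 of \cite{ES09} asks whether the theory of $K$ is at least as hard as
the theory of the integers. One more condition on $w$ shows that it is.

\begin{proposition}
The theory of $\langle\Z_{\geq0},0,S,+,\cdot\rangle$ is many-one reducible to the
theory of $K$ in the ring language without parameters.
\end{proposition}

\begin{proof}
Let $\sigma(w)$ say that $w$ is not a $p$-th power, and that for all $a\in D_w$
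and all $s$ with $s,sw\notin\F_q$ there is an $s'$ with $s\sim s'$ and
$sw\sim s'a$. Then $\sigma(t)$ holds: for $a=t^{q^n}$, take $s'=s^{q^n}$ and use
\eqref{eq:step}.

Suppose that $\sigma(w)$ holds and $a\in D_w$. We claim that $a=w^{q^n}$ for some
$n\geq0$. If $w$ and $a$ are not both constant, this follows from
Theorem~\ref{thm:frob}, since $w$ is not a $p$-th power. Otherwise they are
nonzero constants, and we take $s=t$. Then $s'=t^{q^n}$ with $n\geq0$, and
$t^{q^n}a=(tw)^{q^j}$ with $j\in\Z$. Orders at $\pp$ give $j=n$, which proves the
claim.

So if $\gamma(w)$ and $\sigma(w)$ hold, then $M_w$ is a model of $Q$ in which
every element has the form $S^n(0)$. Such a model is isomorphic to $\Z_{\geq0}$.
Hence $\psi$ is true in $\Z_{\geq0}$ if and only if $K$ satisfies
$\forall w\,((\gamma(w)\land\sigma(w))\to\psi^*(w))$.
\end{proof}

Our formulas depend on $K$ only through $q$. Some condition linking $q$ to the
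genus is necessary, since for any $x,y\notin\F_q$ equations \eqref{eq:one} and
\eqref{eq:two} become solvable in a finite extension of $K$. We do not know
whether a more complicated formula can avoid this.

\begin{question}
For a fixed prime $p$, does a single ring formula define the set
$\{(x,x^{p^n}):x\in K,\ n\geq0\}$ in all function fields $K$ of characteristic
$p$?
\end{question}

\end{document}
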